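\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ssb}{\mathsf{b}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\res}{\operatorname*{res}}

\begin{document}
\title[Triality by a spectral argument]
{Triality for the deformed $\widehat{\mathfrak{sl}}_2$ coset VOA by a spectral argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the three families of integrals of motion of the
deformed $\widehat{\mathfrak{sl}}_2$ coset algebra commute. It rests on one
residue computation and on the simple spectrum of the first integrals, and uses
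neither quantum toroidal algebras nor a theta function identity. We also correct
the twisting parameter in the original statement of Feigin, Jimbo and Mukhin.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the commutativity of the non-local integrals of motion of the
trigonometric $\widehat{\mathfrak{sl}}_2$ coset algebra.

\medskip

The coset algebra $\mathcal{W}D(2,1;\alpha)$, see \cite{FS}, comes with three
pairs of bosonic screening currents, and each pair produces a family of non-local
integrals of motion \cite{BL}. Feigin, Jimbo and Mukhin \cite{FJM} deformed these
currents and wrote the deformed operators $G^{(\nu)}_{i,N}$ as explicit $2N$-fold
integrals. Their main theorem, the triality, asserts that all of them commute.

Their proof has two parts. Within one family, the operators are identified with
coefficients of transfer matrices. This takes the Wakimoto representation, the
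evaluation homomorphism, and the trace of the universal R matrix of quantum
toroidal $\mathfrak{gl}_2$ \cite{FJM1}. For two different families, four kinds of
residues are cancelled in a product of two multiple integrals, and the matching of
the shifted contours is left to an inspection of cases. Proofs for related systems
follow the same pattern, often with a theta function identity in place of the
R matrix, see \cite{FKSW}, \cite{KS}, \cite{FJM2}, \cite{JK}. We know of no other
proof of the triality.

\medskip

We make use of the fact that there are \emph{three} families, and prove two
statements.
\begin{itemize}
\item The operator $G^{(\nu)}_{i,N}$ commutes with the first integrals
$G^{(0)}_{j,1}$, $G^{(1)}_{j,1}$ of any other family. A first integral has only
one essential variable, so only a one-dimensional contour is shifted.
\item A combination of $G^{(0)}_{j,1}$ and $G^{(1)}_{j,1}$ generically has simple
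spectrum. At a special point with $q=1$, its leading non-scalar term is triangular
with explicit eigenvalues.
\end{itemize}
Any two integrals of motion belong to at most two families. Both commute with an
operator of simple spectrum from a remaining family, and hence with each other.

The cancellation of residues in pairs is taken from \cite{FJM}. We reduce its four
cases to one by colouring the currents with the Klein four-group. The resulting
formulas are a coloured form of those of Kimura and Noshita \cite{KN} for gauge
origami. Arguments by triangularity and simple spectrum are classical, see
\cite[Chapter VI]{M}, and general continuation results of the type of Lemma
\ref{lem:cont} are due to Rains \cite{R}. Only definitions are imported from
earlier work.

\medskip

The statement in \cite{FJM} needs a correction. The integrals depend on a twisting
parameter $\eta$, which is set to $1$ there. With that value the triality is
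false, as we prove in Appendix \ref{sec:twist}. The right value is $\eta=q$. With
this change, and a misprinted sign restored, we prove the theorem for all indices
and on all sectors of the Fock space, not only the lattice of sectors considered
in \cite{FJM}.

\medskip

Section \ref{sec:currents} sets up the currents. Section \ref{sec:IM} defines the
integrals of motion and deduces the triality from the two statements above, which
are proved in Sections \ref{sec:first} and \ref{sec:spec}. The Appendix is not
used in the proof.

\section{Deformed Screening Currents}\label{sec:currents}
Fix $\log q$ and numbers $\kappa_1,\kappa_2,\kappa_3$ with sum $2$; the levels in
\cite{FJM} are $\kappa_i-2$. Put $s_i=q^{\kappa_i}$, so that $s_1s_2s_3=q^2$, and
$[x]=(q^x-q^{-x})/(q-q^{-1})$. The letters $i,j,k$ denote $1,2,3$ in some order.
We regard the set of \emph{colours} $V=\{0,1,2,3\}$ as the Klein four-group, with
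addition $\oplus$ and neutral element $0$.

The free fields have modes $a_{c,n}$, $Q_c$ ($c\in V$, $n\in\Z$), with
$\sum_c a_{c,0}=\sum_cQ_c=0$ and non-zero commutators
\begin{align*}
[a_{c,n},a_{c,-n}]&=n\,,&
[a_{c,n},a_{c\oplus i,-n}]&=n\frac{[(\kappa_i-1)n]}{[n]}\quad(n\neq0),\\
[a_{c,0},Q_c]&=1\,,& [a_{c,0},Q_{c\oplus i}]&=\kappa_i-1\,.
\end{align*}
A \emph{sector} of the Fock space is a copy of $\C[a_{c,-n}\mid c\in V,\,n>0]$ on
which the $a_{c,0}$ act by scalars. It is graded by \emph{level}, $a_{c,-n}$
having level $n$. Normal ordering puts the $Q_c$ to the left of the $a_{c,0}$.
We set
\[
\xi_c=q^{a_{c,0}},\quad P_i=\frac{a_{0,0}+a_{i,0}}{\kappa_i},\quad
a_c(\kappa;z)=\frac{Q_c+a_{c,0}\log z}{\kappa}
-\sum_{n\neq0}\frac{[n]}{[\kappa n]}\frac{a_{c,n}}{n}z^{-n}.
\]

Bold letters denote elements $\bz=(c,z)$ of the group $V\times\C^\times$. A number
$t$ is identified with $(0,t)$, and $\bs_i=(i,s_i)$. In non-integer powers we use
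$\log s_i=\kappa_i\log q$. Define
\[
S_i(c,z)=\no{\exp\bigl(-a_{c\oplus i}(\kappa_i;z)-a_c(\kappa_i;z/s_i)\bigr)}\,.
\]
For $(i,j,k)$ in cyclic order, the bosonic screening currents of \cite{FJM} are
$\tau_i^+(x)-\tau_i^-(x)$ and $\rho_i^+(y)-\rho_i^-(y)$, divided by
$(q-q^{-1})x$ and $(q-q^{-1})y$ respectively, where
\begin{equation}\label{taurho}
\begin{aligned}
\tau_i^+(x)&=S_i(i,x),&\qquad \tau_i^-(x)&=S_i(0,s_ix),\\
\rho_i^+(y)&=S_i(k,y),& \rho_i^-(y)&=S_i(j,s_iy).
\end{aligned}
\end{equation}

Put $\ell(0,u)=1-u$ and $\ell(d,u)=1$ for $d\ne0$. For $|s_i|<1$ put
$(\bu)_i=\prod_{m\ge0}\ell(\bs_i^m\bu)$. Let $\epsilon_i(d)=1$ for
$d\in\{0,i\}$, and $\epsilon_i(d)=-1$ otherwise.

\begin{lem}\label{lem:contr}
Let $\bz=(c,z)$, $\bw=(c',w)$ and $\bu=\bw/\bz=(d,u)$.

{\rm(i)} We have $\no{S_i(\bs_i\bw)S_j(\bw)}=\no{S_i(\bw)S_j(\bs_j\bw)}$.

{\rm(ii)} The operator $P_i$ commutes with $S_j(\bw)$. The products
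$S_i(\bz)S_j(\bw)$ and $S_j(\bw)S_i(\bz)$ are the expansions, for small and large
$u$, of $R(\bu)\no{S_i(\bz)S_j(\bw)}$, where
\[
R(\bu)=q^{-1},\quad \frac{q-q^{-1}s_iu}{1-s_iu},\quad
\frac{q^{-1}-qu/s_j}{1-u/s_j},\quad q\qquad\text{for } d=0,\ i,\ j,\ k.
\]

{\rm(iii)} For $|s_i|<1$, the contraction of $S_i(\bz)S_i(\bw)$ is
\[
\bigl(q^{-1}z^{2/\kappa_i}\bigr)^{\epsilon_i(d)}\,\ell(\bu)\,
\frac{(\bs_i\bs_j\bu)_i\,(\bs_i\bs_k\bu)_i\,(q^{-2}\bs_i\bu)_i}
{(\bu/\bs_j)_i\,(\bu/\bs_k)_i\,(q^2\bu)_i}\,.
\]
\end{lem}
\begin{proof}
The exponents of $S_i(\bz)$ and $S_i(\bs_i\bz)$ differ by
$a_c(1;qz)-a_c(1;z/q)$, which does not depend on $i$. This gives (i).

Let $\chi_i$ act on $\C^V$ by $e_c\mapsto e_{c\oplus i}$. For the mode $n$ put
$\sigma_i=s_i^n\chi_i$, so that $\sigma_1\sigma_2\sigma_3=q^{2n}$. The matrix
$([a_{c,n},a_{c',-n}])$ equals $nq^n\prod_l(1-\sigma_l^{-1})/(q^n-q^{-n})$. The
coefficients of the $a_{c',n}z^{-n}/n$ in the exponent of $S_i(c,z)$ form the
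vector $(q^n-q^{-n})(1-\sigma_i^{-1})^{-1}e_c$. Hence the oscillators contribute
to the contraction of $S_i(\bz)S_l(\bw)$ the factor
\begin{equation}\label{A}
\exp\sum_{n>0}\frac{q^{2n}-1}{n}(A_n^{il})_{c,c'}u^n,\qquad
A_n^{il}=\frac{(1-\sigma_j^{-1})(1-\sigma_k^{-1})}{1-\sigma_l}\,.
\end{equation}
To expand it, use
\begin{align*}
(q^{2n}-1)A_n^{ij}&=(1-q^{2n})\sigma_j^{-1}+(1-q^{-2n})\sigma_i\,,\\
(q^{2n}-1)A_n^{ii}&=-1+\frac{\sigma_j^{-1}+\sigma_k^{-1}+q^{2n}
-\sigma_i\sigma_j-\sigma_i\sigma_k-q^{-2n}\sigma_i}{1-\sigma_i}\,.
\end{align*}
The zero mode part of $S_i(c,z)$ is
$e^{-(Q_c+Q_{c\oplus i})/\kappa_i}z^{-\epsilon_i(c)P_i}\xi_c$, and
$[a_{c,0},Q_{c'}+Q_{c'\oplus l}]=\epsilon_l(d)\kappa_l$. So $P_i$ commutes with
$S_j$, and the zero modes contribute $q^{-\epsilon_j(d)}$ in (ii) and the first
factor in (iii). Finally, $R$ is unchanged under $i\leftrightarrow j$,
$\bu\mapsto\bu^{-1}$.
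\end{proof}

\section{Integrals of Motion}\label{sec:IM}
Let $(i,j,k)$ be in cyclic order, $|s_i|<1$ and $p=s_i^2$. We use
\[
\Theta(z)=\prod_{n\ge1}(1-p^{n-1}z)(1-p^n/z)(1-p^n),\qquad
\vartheta_\nu(z)=\sum_{n\in\Z+\nu/2}p^{n^2}z^{2n},
\]
and $\Theta(z_1,z_2,\dots)=\Theta(z_1)\Theta(z_2)\cdots$. Integrals and residues
are taken with the measure $dz/(2\pi\sqrt{-1}z)$ in each variable. For $N\ge1$ and
$\nu\in\Z/2\Z$, set
\begin{equation}\label{G}
G^{(\nu)}_{i,N}=\int\prod_{a=1}^N\bigl(\tau_i^+(x_a)-\tau_i^-(x_a)\bigr)
\prod_{a=1}^N\bigl(\rho_i^+(y_a)-\rho_i^-(y_a)\bigr)\,K\,,
\end{equation}
where the products are ordered from left to right and, with $X=\prod_ay_a/x_a$,
\begin{align}
K={}&\frac{\prod_{a<b}\Theta(x_b/x_a,\,q^2x_b/x_a,\,y_b/y_a,\,q^2y_b/y_a)}
{\prod_{a,b}\Theta(s_jy_b/x_a,\,q^2s_j^{-1}y_b/x_a)}\label{K}\\
&\times\prod_{a=1}^Nx_a^{1-2a+2a/\kappa_i}\,y_a^{1+2(N-a)-2(N-a)/\kappa_i}
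\times X^{-P_i}\vartheta_\nu\bigl(\eta s_i^{-P_i}X\bigr).\notag
\end{align}
Except in the Appendix, $\eta=q$. The contour is the unit torus when $|s_j|$ and
$|s_k|$ are large, and in general the integral is defined by analytic continuation.

\medskip
\noindent{\it Remark.} In \cite{FJM} the operator \eqref{G} carries the index $j$,
and the last factor of $K$ is written as
$X^{h/(2\kappa_i)}\vartheta_\nu(q^{h/2}X)$. Their zero mode $h$ equals
$-2\kappa_i(P_i+m)$, where $m$ (their $u_{j,0}$) is an integer on the sectors they
consider. Now $X^{-m}\vartheta_\nu(p^{-m/2}\zeta X)$ is a non-zero constant
multiple of $\vartheta_{\nu+m}(\zeta X)$. So \eqref{G} gives their operators up to
scalars and a relabelling of $\nu$, with two corrections. One is the value of
$\eta$. The other is the sign of $2(N-a)$ in the exponent of $y_a$. Ours is the
sign in \cite[(3.11)]{FJM1}, from which their formula is derived, and their
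Lemma 5.2 requires it.
\medskip

As coordinates on the space of parameters and sectors we take the $\log s_l$ and
the $\log\xi_c$, with $\sum_c\log\xi_c=0$. The condition $|s_i|<1$ defines a
connected domain $\Omega_i$, which includes points with $q=1$. Analytic statements
about operators refer to their matrix elements, computed after normal ordering.

By \eqref{taurho}, we can write
\begin{equation}\label{Gf}
G^{(\nu)}_{i,N}=\int f(\bz_1,\dots,\bz_{2N})\,S_i(\bz_1)\cdots S_i(\bz_{2N}).
\end{equation}
Here $\bz_a$ is $(i,x_a)$ or $\bs_i(i,x_a)$, $\bz_{N+a}$ is $(k,y_a)$ or
$\bs_i(k,y_a)$, and $f=\pm K$, with one minus sign for each choice of the second
kind. An integral over coloured variables includes the sum over these colours. We
put $f=0$ for all other colours.

\begin{lem}\label{lem:kernel}
{\rm(i)} Replacing $\bz_a$ by $\bs_i\bz_a$ multiplies $f$ by $\mu(\bz_a)$, where
$\mu=-q^4$ on the colour $0$ and $\mu=-1$ on the other colours. In particular,
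$\mu$ does not depend on $i$.

{\rm(ii)} The matrix elements of the integrand of \eqref{Gf} have the form
\[
E(\bz_1,\dots,\bz_{2N})\prod_{a\neq b}
\frac{1}{(\bs_j^{-1}\bz_a/\bz_b)_i\,(\bs_k^{-1}\bz_a/\bz_b)_i}\,,
\]
where $E$ is holomorphic on $(\C^\times)^{2N}\times\Omega_i$ and homogeneous of
degree equal to the change of level.
\end{lem}
\begin{proof}
(i) We have $\Theta(pz)=-z^{-1}\Theta(z)$ and
$\vartheta_\nu(pz)=p^{-1}z^{-2}\vartheta_\nu(z)$. Under $x_a\mapsto px_a$ and
$y_a\mapsto py_a$, the numerator, the reciprocal of the denominator, the product
of powers and the last factor in \eqref{K} acquire monomials in the variables,
which cancel, and the constants
\begin{align*}
q^{2N-4a+2}p^{2a-2N}\cdot q^{-2N}p^{2N}\cdot p^{1-2a}q^{4a}\cdot p^{-1}\eta^{2}
&=q^2\eta^2,\\
q^{2N-4a+2}p^{2a-2N}\cdot q^{2N}\cdot p^{1+2N-2a}q^{4a-4N}\cdot p^{-1}\eta^{-2}
&=q^2\eta^{-2},
\end{align*}
respectively. So the multipliers of $f$ on the colours $0,i,j,k$ are
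\begin{equation}\label{mu}
-q^2\eta^2,\qquad -1,\qquad -q^2\eta^{-2},\qquad -1\,.
\end{equation}
Now put $\eta=q$.

(ii) Let $\theta(\bu)=(\bu)_i(\bs_i/\bu)_i$. Up to a constant, this is $\Theta(u)$
on the colour $0$, $\Theta(s_iu)$ on the colour $i$, and $1$ otherwise. Also
$\theta(\bs_i\bu)/\theta(\bu)$ is a monomial. So, up to a monomial, the first line
of \eqref{K} is the product over $1\le a<b\le 2N$ of
$\theta(\bu)\theta(q^2\bu)/\bigl(\theta(\bs_i\bs_j\bu)\theta(\bs_i\bs_k\bu)\bigr)$
with $\bu=\bz_b/\bz_a$. Multiplying by the oscillator contraction in Lemma
\ref{lem:contr}(iii) turns this factor into
\[
\frac{\ell(\bu)\,\theta(\bu)\,(q^{-2}\bs_i\bu)_i\,(q^{-2}\bs_i/\bu)_i}
{\prod_{l=j,k}(\bs_l^{-1}\bu)_i\,(\bs_l^{-1}\bu^{-1})_i}\,.
\]
The zero modes give $X^{P_i}\prod_ax_a^{-2a/\kappa_i}y_a^{2(N-a)/\kappa_i}$, which
cancels the non-integer powers in $K$. The remaining powers in $K$ have total
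degree $0$.
\end{proof}

Thus $G^{(\nu)}_{i,N}$ preserves each sector and each level. For $|s_j|,|s_k|$
large we may move the contour to the torus $|z_1|=\dots=|z_{2N}|$, and this torus
remains valid as long as $|s_j|,|s_k|>1$. The next lemma controls the continuation
beyond that range.

\begin{lem}\label{lem:cont}
Let $F=E/\prod_e(1-t_ez_{a(e)}/z_{b(e)})$. Here $E$ is holomorphic on
$(\C^\times)^n\times\Lambda$ for a connected complex manifold $\Lambda$, the $t_e$
are holomorphic on $\Lambda$, and $\sum_e|t_e|$ converges locally uniformly.
Regard $e$ as an arrow from $a(e)$ to $b(e)$, and put
$t_\gamma=\prod_{e\in\gamma}t_e$ for each simple oriented cycle $\gamma$. Call a
torus $|z_a|=r_a$ admissible if $|t_e|r_{a(e)}<r_{b(e)}$ for all $e$.

If an admissible torus exists at some point of $\Lambda$, then the integral of $F$
over it extends to a meromorphic function on $\Lambda$, with poles only on the
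divisors $t_\gamma=1$.
\end{lem}
\begin{proof}
Admissibility is an open condition, convex in the $\log r_a$. So the integral does
not depend on the admissible torus, and it is holomorphic wherever one exists. One
exists if $|t_\gamma|<1$ for all $\gamma$: for small $\delta>0$, let $r_b$ be the
maximum of $\prod_e\bigl((1+\delta)|t_e|\bigr)$ over all paths ending at $b$,
including the empty path.

Let $U\subset\Lambda$ be a relatively compact domain containing the given point.
All but finitely many cycles satisfy $|t_\gamma|<1$ throughout $U$. For each
exceptional cycle $\gamma=(e_1,e_2,\dots)$, put $u_m=t_{e_m}z_{a(e_m)}/z_{b(e_m)}$
and write
\[
1-t_\gamma=\sum_m u_1\cdots u_{m-1}(1-u_m).
\]
Multiply $F$ by all these expressions and expand. We get a finite sum of functions
of the same form as $F$, each lacking an arrow from every exceptional cycle. Their
integrals are holomorphic on $U$. Since $|t_\gamma|<1$ at the given point, we may
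divide by the $1-t_\gamma$.
\end{proof}

In particular, $G^{(\nu)}_{i,N}$ is meromorphic on $\Omega_i$. It is regular on
every sector when the parameters are \emph{generic}, that is, when $s_1,s_2,s_3$
are multiplicatively independent. The following two facts are proved in Sections
\ref{sec:first} and \ref{sec:spec}.

\begin{prop}\label{prop:first}
For $i\neq j$ we have $[G^{(\nu)}_{i,N},G^{(\nu')}_{j,1}]=0$ on
$\Omega_i\cap\Omega_j$.
\end{prop}

\begin{prop}\label{prop:spec}
For each $i$ and each level $L$, some linear combination of $G^{(0)}_{i,1}$ and
$G^{(1)}_{i,1}$ with constant coefficients has simple spectrum on level $L$ on a
dense open subset of $\Omega_i$.
\end{prop}

\begin{thm}[Triality]\label{thm:main}
Let $\eta=q$ and $|s_1|,|s_2|,|s_3|<1$. On every sector, whenever the operators
are defined,
\[
[G^{(\nu)}_{i,N},G^{(\nu')}_{i',N'}]=0\qquad
(i,i'=1,2,3,\quad N,N'\ge1,\quad \nu,\nu'=0,1).
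\]
\end{thm}
\begin{proof}
Fix a level and choose $j\notin\{i,i'\}$. Let $H$ be the combination of the
$G^{(\cdot)}_{j,1}$ given by Proposition \ref{prop:spec}. By Proposition
\ref{prop:first}, both operators commute with $H$. So on a dense set of parameters
and sectors they are diagonal in an eigenbasis of $H$. Their commutator is
meromorphic, hence it vanishes identically.
\end{proof}

\section{Commutation with the First Integrals}\label{sec:first}
Lemma \ref{lem:kernel} is symmetric in $j$ and $k$, so here $i,j,k$ may be in any
order. Write $G=G^{(\nu)}_{i,N}$, and let $Z(\bw)$ be the operator in Lemma
\ref{lem:contr}(i). Replace the $a$-th current in \eqref{Gf} by $Z$:
\[
I_a(\bw)=f\big|_{\bz_a=\bw}\,S_i(\bz_1)\cdots S_i(\bz_{a-1})\,Z(\bw)\,
S_i(\bz_{a+1})\cdots S_i(\bz_{2N}).
\]

\begin{lem}\label{lem:Y}
Let $|s_j|,|s_k|>|s_i|^{-1}>1$. Then $I_a(\bw)$ has no poles in the region
$|s_iw|\le|z_b|\le|w|$ $(b\ne a)$. If $Y(\bw)=(q-q^{-1})\sum_a\int I_a(\bw)$, with
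the integrals over any torus in this region, then
\begin{equation}\label{GS}
[G,S_j(\bw)]=\mu(\bw)Y(\bw)-Y(\bw/\bs_j).
\end{equation}
\end{lem}
\begin{proof}
Consider the meromorphic function $F=f\,S_i(\bz_1)\cdots S_i(\bz_{2N})S_j(\bw)$.
By Lemma \ref{lem:contr}(ii), it does not depend on the position of $S_j(\bw)$ in
the product. Placing $S_j(\bw)$ next to $S_i(\bz_a)$ and using Lemmas
\ref{lem:contr}(i) and \ref{lem:kernel}(i), we find
\begin{equation}\label{res}
\res_{\bz_a=\bs_i\bw}F=(q-q^{-1})\mu(\bw)I_a(\bw),\qquad
\res_{\bz_a=\bw/\bs_j}F=-(q-q^{-1})I_a(\bw/\bs_j).
\end{equation}
These give two expressions for $I_a(\bw)$. In both, the poles of Lemma
\ref{lem:kernel}(ii) lie outside the region. The other poles are at
$z_b=s_iw,\ w/s_j$ in the first expression, and at $z_b=w,\ s_is_jw$ in the second.
The two lists are disjoint, so $I_a(\bw)$ has none of these poles.

The operators $GS_j(\bw)$ and $S_j(\bw)G$ are the integrals of $F$ over the torus
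$|z_1|=\dots=|z_{2N}|=r$, with $r$ large and small respectively. Put
$z_a=\zeta z_a'$ with $|z'_a|=1$, and integrate first over $|\zeta|=r$. For
distinct $z'_a$, the poles in $\zeta\in\C^\times$ are simple. So the commutator is
the sum of the residues \eqref{res}, each integrated over $|z_b|=|z_a|$. These
tori lie in the regions for $I_a(\bw)$ and $I_a(\bw/\bs_j)$, which proves
\eqref{GS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Write $G^{(\nu')}_{j,1}=\int g(\bw_0,\bw_1)S_j(\bw_0)S_j(\bw_1)$ as in \eqref{Gf},
and put $v=w_1/w_0$. Let $C$ be the contraction of $S_j(\bw_0)S_j(\bw_1)$, which
is defined as a series in $v$ by \eqref{A} also for $|s_j|>1$. We work with a
fixed matrix element between two vectors of the same sector and level.

Start in the range of Lemma \ref{lem:Y}, and define $J_0,J_1$ by
\[
Y(\bw_0)S_j(\bw_1)=CJ_0\,,\qquad S_j(\bw_0)Y(\bw_1)=CJ_1\,.
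\]
Let $T_m$ be the shift $\bw_m\mapsto\bs_j\bw_m$. By \eqref{GS} and the Leibniz rule,
\begin{equation}\label{Leib}
C\,\bigl[G,\no{S_j(\bw_0)S_j(\bw_1)}\bigr]
=\sum_{m=0,1}\bigl(\mu(\bw_m)-T_m^{-1}\bigr)(CJ_m).
\end{equation}

Use the form $Z(\bw)=\no{S_i(\bs_i\bw)S_j(\bw)}$ and a torus
$|s_iw_m|<|z_b|<|w_m|$. For small $v$, the function $J_m$ is then a power of $v$
times a sum of integrals of the type in Lemma \ref{lem:cont}, with $v\in\C$ as an
additional parameter. (By homogeneity, $w_m$ can be counted among the $2N$
integration variables. We omit from $\Lambda$ the finitely many divisors
$s_j^{2n}=1$ on which our matrix element is singular.) The denominators come from
Lemma \ref{lem:kernel}(ii) with $\bz_a=\bs_i\bw_m$, and from the factors $R$. Each
$t_e$ is a monomial in $s_1,s_2,s_3,v$, in which $s_j$ has exponent $0$ or $\pm1$
and $v$ has exponent $0$ or $1$. Hence each $t_\gamma$ is a non-constant monomial,
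in which $s_j$ has exponent at most $2N$ in absolute value and $v$ has
non-negative exponent. For generic parameters in $\Omega_i$ it follows that
\begin{itemize}
\item[$(*)$] up to a power of $v$, $J_m$ is meromorphic in $v\in\C$, is regular at
$0$, and has only finitely many poles in
$\mathcal{O}=s_i^{-1}s_j^{\Z}\cup s_k^{-1}s_j^{\Z}$.
\end{itemize}

Apart from the common factor $w_0^{-2/\kappa_j}v^{P_j}$, both sides of
\eqref{Leib} are Laurent series in $v$ whose coefficients are meromorphic on
$\Omega_i$. So \eqref{Leib} holds also for generic parameters with $|s_j|<1$,
which we now assume. There all of its terms are meromorphic in $v$. Multiply by
$g$. By Lemma \ref{lem:kernel}(i), $T_mg=\mu(\bw_m)g$ with the same $\mu$ as
before. Therefore the integrand of $[G,G^{(\nu')}_{j,1}]$ is
\[
\sum_{m=0,1}(1-T_m^{-1})\Phi_m\,,\qquad \Phi_m=\mu(\bw_m)\,g\,CJ_m\,,
\]
and $\Phi_m$ is a single-valued function of $v$ and the two colours.

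By Lemma \ref{lem:kernel}(ii), the poles of $gC$ lie among the points
$s_i^{-1}s_j^n$, $s_k^{-1}s_j^n$ ($n\ge0$) and their inverses. The contour for $v$
encloses the former and not the latter. So the integral defining
$G^{(\nu')}_{j,1}$ is the sum over colours of the functional
\[
\Phi\ \longmapsto\ \int_{|v|=\delta}\Phi
+\sum_{v\in\mathcal{O},\ |v|>\delta}\res_v\Phi\,,
\]
for any small $\delta$ such that the circle avoids $\mathcal{O}$. By $(*)$, this
functional is defined on $\Phi_m$ and its value does not depend on $\delta$. Since
$s_j\mathcal{O}=\mathcal{O}$, the value does not change under
$v\mapsto s_j^{\pm1}v$. Summing over colours, $\Phi_m$ and $T_m^{-1}\Phi_m$ give
the same result. Hence the commutator vanishes.
\end{proof}

\section{Simple Spectrum}\label{sec:spec}
In this section we prove Proposition \ref{prop:spec}. Let $(i,j,k)$ be in cyclic
order, $t_j=s_j^{-1}$, $t_k=s_k^{-1}$ and $A_n=A_n^{ii}$. By \eqref{A}, the
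oscillator part of $S_i(c,z)$ is
\[
\exp\Bigl(\sum_{n>0}\frac{z^n}{n}\ssb_{c,n}\Bigr)
\exp\Bigl(\sum_{n>0}\sum_{c'}(q^{2n}-1)z^{-n}(A_n)_{c,c'}
\frac{\partial}{\partial\ssb_{c',n}}\Bigr),
\]
where for $q^{2n}\ne1$ the $\ssb_{c,n}$ form a basis of the span of the
$a_{c,-n}$. A combination $H$ of $G^{(0)}_{i,1}$ and $G^{(1)}_{i,1}$ is the
integral of a normal ordered product of two such operators against a scalar weight
$\omega(\bz_1,\bz_2)$ of degree $0$. Hence
\[
H=\int\omega+(q^2-1)D\,,
\]
where the matrix of $D$ in the basis of monomials in the $\ssb_{c,n}$ is regular
at $q=1$. The discriminant of $D$ on level $L$ is meromorphic on $\Omega_i$, so it
suffices to find one point at which $D$ has simple spectrum. We take
\[
q=1,\qquad \xi_0=\xi_1=\xi_2=\xi_3=\sqrt{-1},\qquad |t_j|,|t_k|<1,\qquad
s_j^2\notin p^{\Z}.
\]
Then $s_i=t_jt_k$, and the contour is the torus $|z_1|=|z_2|$.

\medskip
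\noindent{\it The weight.}
At $q=1$ all contractions are trivial. The zero modes of $\tau_i^\pm(x)$ and
$\rho_i^\pm(y)$ give $x^{-P_i}\xi_i^{\pm1}$ and $y^{P_i}\xi_k^{\pm1}$, and
$s_i^{P_i}=\xi_0\xi_i=-1$. So all four terms of $G^{(\nu)}_{i,1}$ have the same
weight $(-1)^{\nu+1}\varphi_\nu(y/x)$, where
\[
\varphi_\nu(v)=\frac{v\,\vartheta_\nu(v)}{\Theta(s_jv,\,v/s_j)}
=\varphi_\nu(pv)=\varphi_\nu(v^{-1}).
\]
The functions $\varphi_0,\varphi_1$ are linearly independent. Hence they span the
two-dimensional space of elliptic functions with at most simple poles at
$s_j^{\pm1}p^{\Z}$, and we can choose $H$ so that its weight is any element
$\varphi$ of this space.

In coloured variables, $\omega$ depends only on $\bu=\bz_2/\bz_1$. We have
$\omega(j,u)=\varphi(u)$, $\omega(k,u)=\varphi(s_iu)$ and
$\omega(\bu^{-1})=\omega(\bu)$. The poles in $|u|<1$ are $\bs_j^{-1}\bs_i^m$, with
a common residue $\beta$, and $\bs_k^{-1}\bs_i^m$, with residue $-\beta$
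($m\ge0$). Put $\alpha=\sum_{d=j,k}\int_{|u|=1}\omega(d,u)$. The pair
$(\alpha,\beta)\in\C^2$ can be prescribed freely, since $\varphi=1$ gives $(2,0)$
and a non-constant $\varphi$ gives $\beta\ne0$. For $n\geq1$, summing the residues
inside the circle gives
\begin{equation}\label{mom}
\sum_{d=j,k}\chi_d\int_{|u|=1}\omega(d,u)\,u^{\pm n}
=\beta\,\frac{\sigma_j^{-1}-\sigma_k^{-1}}{1-\sigma_i}\,.
\end{equation}

\medskip
\noindent{\it The eigenvalues.}
At $q=1$, the operator $D$ is the derivation
\[
D=\int\omega\,\exp\Bigl(\sum_{n>0}\frac{z_1^n\ssb_{c_1,n}+z_2^n\ssb_{c_2,n}}{n}\Bigr)
\sum_{n,c}n\bigl(z_1^{-n}(A_n)_{c_1,c}+z_2^{-n}(A_n)_{c_2,c}\bigr)
\frac{\partial}{\partial\ssb_{c,n}}\,,
\]
where $\bz_a=(c_a,z_a)$. It preserves the level, so it never decreases the number
of factors in a monomial. Its eigenvalues are therefore those of the part which
preserves this number. By \eqref{mom}, that part is
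\begin{equation}\label{W}
\sum_{n,c,c'}(W_nA_n)_{c,c'}\,\ssb_{c,n}\frac{\partial}{\partial\ssb_{c',n}}\,,
\qquad W_n=\alpha+\beta\,\frac{\sigma_j^{-1}-\sigma_k^{-1}}{1-\sigma_i}\,.
\end{equation}
The characters of $V$ diagonalize $W_nA_n$. Its four eigenvalues are
\[
\lambda_{n,\varepsilon}=\Bigl(\alpha+\beta\,\frac{a-b}{1-ab}\Bigr)
\frac{(1-a)(1-b)}{1-ab}\,,\qquad
a=\varepsilon_1t_j^n,\quad b=\varepsilon_2t_k^n,\quad
\varepsilon\in\{\pm1\}^2.
\]
So the eigenvalues of $D$ on level $L$ are the sums
$\sum m_{n,\varepsilon}\lambda_{n,\varepsilon}$ with
$m_{n,\varepsilon}\in\Z_{\ge0}$ and $\sum nm_{n,\varepsilon}=L$. They are distinct
for a general choice of $\alpha,\beta,t_j,t_k$, provided the
$\lambda_{n,\varepsilon}$ are linearly independent as rational functions of these
four variables.

Suppose that $\sum m_{n,\varepsilon}\lambda_{n,\varepsilon}=0$ is a finite
relation. At $t_k=0$ we have
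$\lambda_{n,\varepsilon}=\alpha(1-a)+\beta(a-a^2)$. The coefficient of $\alpha$
gives $\sum_\varepsilon\varepsilon_1m_{n,\varepsilon}=0$ for all $n$, and then the
coefficient of $\beta$ gives $\sum_\varepsilon m_{n,\varepsilon}=0$. Putting
$t_j=0$ gives $\sum_\varepsilon\varepsilon_2m_{n,\varepsilon}=0$. Hence
$m_{n,\varepsilon}=\varepsilon_1\varepsilon_2m_n$. If $n$ is the least index with
$m_n\neq0$, then the Taylor coefficient of $\alpha t_j^nt_k^n$ in the relation is
$8m_n\ne0$, a contradiction. This proves Proposition \ref{prop:spec}, and
completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{The twisting parameter}\label{sec:twist}
For $\eta=1$ the multipliers \eqref{mu} depend on $i$, and the cancellation in
Section \ref{sec:first} breaks down. In the proof in \cite{FJM}, this happens in
the first two of the four cases: the two residues are taken at points differing by
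a period, and the kernel there has multiplier $q^2$, not $1$. We check that the
statement itself fails. We use the sector denoted $\mathcal{H}_{0,3,0}$ in
\cite{FJM}, on which
\[
a_{2,0}=\tfrac94(\kappa_3-\kappa_1),\qquad
a_{0,0}=a_{1,0}=a_{3,0}=-\tfrac34(\kappa_3-\kappa_1).
\]

\begin{prop}
For $\eta=1$, the commutators $[G^{(\nu)}_{3,1},G^{(\nu')}_{1,1}]$ on level one of
this sector do not all vanish identically in the parameters.
\end{prop}
\begin{proof}
Let $H_i[\xi]$ be a fixed combination of the $G^{(\nu)}_{i,1}$ with $\eta=q$,
acting on the oscillators of the sector $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$. The
weight depends on $\eta$ and $\xi$ only through $\xi_i$, $\xi_k$ and
$\eta/(\xi_0\xi_i)$. So the corresponding operators with $\eta=1$ are $H_3[\xi']$
and $H_1[\xi'']$, where
\[
\xi'=(q\xi_0,\xi_1/q,\xi_2,\xi_3),\qquad \xi''=(q\xi_0,\xi_1,\xi_2/q,\xi_3).
\]
By Proposition \ref{prop:first}, their commutator equals
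$\bigl[H_3[\xi']-H_3[\xi''],\,H_1[\xi'']\bigr]$. The difference in the first entry
is $H_3[\xi'']$ with $\rho_3^\pm$ multiplied by $q^{\pm1}-1$.

Fix $|s_1|<1$ and $\log s_3=\log s_1+2\pi\sqrt{-1}/3$, and let $q\to1$. Then all
$\xi_c$ equal $-\sqrt{-1}$, and no $t_\gamma$ tends to $1$. The computation of the
weights in Section \ref{sec:spec} applies, and we choose both combinations with
$\varphi=1$.

On level one, each operator is a scalar plus $(q^2-1)W_1A_1^{ii}$ in the basis
$\ssb_{c,1}$, where $W_1$ is the matrix of moments of its weight, as in \eqref{W}.
The passage to the basis $a_{c,-1}$ is conjugation by $1-\sigma_i$. To leading
order, $W_1=2$ for $H_1[\xi'']$, and $W_1=(q-1)\,\mathrm{diag}(0,-2,2,0)$ for the
difference. So the term of order $(q-1)^3$ in the commutator is
$[\mathrm{diag}(0,-2,2,0),A_1^{11}]$, multiplied on both sides by invertible
elements of the group algebra of $V$. It is non-zero, because
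$(A_1^{11})_{0,1}=2s_1/(1-s_1^2)$ at $q=1$.

The commutator is meromorphic on the connected set $|s_1|,|s_3|<1$. Hence it does
not vanish identically on the subset $|s_2|<1$ either.
\end{proof}

\begin{thebibliography}{FKSW}
\bibitem[BL]{BL} V. Bazhanov and S. Lukyanov, \emph{Integrable structure of quantum
field theory: classical flat connections versus quantum stationary states},
JHEP 09 (2014), 147.

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo, and E. Mukhin, \emph{Towards trigonometric
deformation of $\widehat{\mathfrak{sl}}_2$ coset VOA}, J. Math. Phys. 60 (2019),
073507. Our references and corrections are to arXiv:1811.02056.

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo, and E. Mukhin, \emph{Integrals of motion
from quantum toroidal algebras}, arXiv:1705.07984.

\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo, and E. Mukhin, \emph{The
$(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting},
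arXiv:1801.08433.

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi, and H. Watanabe, \emph{The
integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427.

\bibitem[FS]{FS} B. Feigin and A. Semikhatov, \emph{The
$\widehat{sl}(2)\oplus\widehat{sl}(2)/\widehat{sl}(2)$ coset theory as a
Hamiltonian reduction of $\widehat{D}(2|1;\alpha)$}, Nucl. Phys. B 610 (2001),
489--530.

\bibitem[JK]{JK} M. Jimbo and T. Kojima, \emph{Integrals of motion for the deformed
$W$-algebra $W_{q,t}(D_l)$}, arXiv:2611.10580.

\bibitem[KN]{KN} T. Kimura and G. Noshita, \emph{Gauge origami and quiver
W-algebras}, arXiv:2310.08545.

\bibitem[KS]{KS} T. Kojima and J. Shiraishi, \emph{The integrals of motion for the
deformed $W$-algebra $W_{q,t}(\widehat{sl}_N)$ II: Proof of the commutation
relations}, arXiv:0709.2305.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
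2nd ed., Oxford University Press, 1995.

\bibitem[R]{R} E. Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. 171 (2010), 169--243.
\end{thebibliography}
\end{document}
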